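# Bass martingales in higher dimensions: the sharp integrability threshold and exponential convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** On the real line, every irreducible pair of integrable laws in convex order is joined by a Bass martingale. We show that this martingale analogue of McCann's theorem is false in every dimension $d\ge2$, and we find the exact threshold: a finite $|y|\sqrt{\log|y|}$ moment guarantees existence, and no moment of smaller order does. We also prove that the Bass functional is strongly convex on uniformly bounded sets in every dimension, with no regularity assumption on the marginals. For strictly irreducible marginals this gives exponential convergence of the martingale Sinkhorn algorithm and proves a conjecture of Backhoff-Veraguas, Pammer and Schachermayer.

## 1. Introduction

Let $\mu,\nu$ be probability measures on $\mathbb R^d$ with finite first moments. We assume throughout that $\nu$ is not concentrated on a hyperplane, and we put $I=\operatorname{int}\operatorname{conv}\operatorname{supp}\nu$.

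The pair $(\mu,\nu)$ is *irreducible* if, whenever $\mu(E)>0$ and $\nu(F)>0$, some martingale coupling $\pi$ of $\mu$ and $\nu$ has $\pi(E\times F)>0$. It is *strictly irreducible* if, in addition, $\operatorname{supp}\mu$ is a compact subset of $I$.

Let $q$ be an absolutely continuous probability measure and let $Z\sim q$. A *$q$-Bass martingale* from $\mu$ to $\nu$ is given by a random vector $A$, independent of $Z$, and a convex function $v:\mathbb R^d\to(-\infty,\infty]$ such that
$$M_1=\nabla v(A+Z)\sim\nu,\qquad M_0=\mathbb E[M_1\mid A]\sim\mu .$$
No integrability of $A$ or $v$ is required. When $q$ is the standard Gaussian law $\gamma$, we say *Bass martingale*. In that case $M_0,M_1$ are the endpoints of $\mathbb E[\nabla v(B_1)\mid B_t]$, where $B$ is a Brownian motion started at $A$.

### Previous results

**Existence.** Backhoff-Veraguas, Beiglböck, Schachermayer and Tschiderer [3] proved a martingale version of Brenier's theorem: irreducible pairs with finite second moments admit a Bass martingale. McCann [10] had removed all moment assumptions from Brenier's theorem, and [3, §1.3] asks whether a similar extension holds for Bass martingales.

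Hasenbichler, Joseph, Loeper, Obłój and Pammer [7] weakened the assumption to a finite moment of some order $p>1$. In dimension one, Acciaio and Marini [1] proved that first moments suffice, for every absolutely continuous $q$.

For general $q$ and $d$, Tschiderer [11] conjectured existence under suitable integrability conditions. Ercan [6, §17] proved this in the quadratic setting. Marini [9] treated state-dependent reference laws and compactly supported marginals.

**Computation.** In dimension one, the fixed-point iteration of Conze and Henry-Labordère converges exponentially fast for strictly irreducible pairs, provided $\nu$ has a density bounded below on the convex hull of its support [1, 2]. Its multidimensional form is the martingale Sinkhorn algorithm, for which [7, 9] identify the accumulation points but give no rate.

Backhoff-Veraguas, Pammer and Schachermayer [4] proved that the gradient flow of the Bass functional converges exponentially fast when $d=1$ and $\nu$ has a density bounded above and below. They conjectured the same for $d\ge2$.

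### New results

The answer to the question in [3] is negative.

**Theorem A.** *Let $d\ge2$, and let $\Phi:[0,\infty)\to[0,\infty)$ be nondecreasing with $\Phi(t)=o(t\sqrt{\log t})$ as $t\to\infty$. There is an irreducible pair $(\mu,\nu)$ on $\mathbb R^d$, with finite first moments and $\int\Phi(|y|)\,d\nu<\infty$, that admits no Bass martingale.*

The growth rate in Theorem A is optimal. Let $F_\nu^{-1}$ and $F_q^{-1}$ be the quantile functions of the Euclidean norm under $\nu$ and $q$, and consider the condition
$$\int_0^1F_\nu^{-1}(t)\,F_q^{-1}(t)\,dt<\infty. \tag{1}$$

**Theorem B.** *If $(\mu,\nu)$ is irreducible, $q$ is absolutely continuous and (1) holds, then there is a $q$-Bass martingale from $\mu$ to $\nu$. In particular, an irreducible pair admits a Bass martingale whenever $\int|y|\sqrt{\log^+|y|}\,d\nu<\infty$.*

Thus, for $d\ge2$, the condition $\int|y|(\log^+|y|)^s\,d\nu<\infty$ guarantees a Bass martingale for all irreducible pairs if and only if $s\ge1/2$. If $q$ has bounded support, first moments suffice in every dimension.

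For the algorithm, call $q$ *regular* if it has a positive $C^1$ density $\rho$ such that, for all $1\le s<\infty$ and $R<\infty$,
$$\mathbb E|\nabla\log\rho(Z)|^s<\infty,\qquad \sup_{|b|\le R}\mathbb E\big[(\rho(Z-b)/\rho(Z))^s\big]<\infty .$$
Nondegenerate Gaussian laws are regular, as are laws with $\nabla\log\rho$ continuous and bounded.

Let $X\sim\mu$ be independent of $Z$. For a bounded Borel map $a:\mathbb R^d\to\mathbb R^d$, put $W_a=a(X)+Z$. By McCann's theorem [10] there is a lower semicontinuous convex function $v_a$, with an almost surely unique gradient, such that $Y_a:=\nabla v_a(W_a)\sim\nu$. One step of the martingale Sinkhorn algorithm solves
$$\mathbb E\,\nabla v_a(\tilde a(x)+Z)=x\qquad(x\in\operatorname{supp}\mu)$$
and returns $a^+=\tilde a-\mathbb E\tilde a(X)$. The centring only removes the translation invariance.

**Theorem C.** *Let $(\mu,\nu)$ be strictly irreducible, and let $\nu$ have a finite moment of some order $p>1$. Let $q$ be regular and satisfy (1), for instance $q=\gamma$. Then the $q$-Bass martingale from $\mu$ to $\nu$ is unique up to translation of $A$, and it has the form $(X,Y_{\hat a})$ with $\hat a$ bounded and centred. For every bounded centred $a_0$, the iterates $a_{k+1}=a_k^+$ are well defined, and there are $C<\infty$ and $\theta<1$ such that*
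$$\|a_k-\hat a\|_{L^\infty(\mu)}+\mathbb E|Y_{a_k}-Y_{\hat a}|\le C\theta^k .$$

The marginals may be discrete or singular and may have disconnected supports. The constants depend on the data and are not explicit. For $q=\gamma$ and finite second moments, the uniqueness assertion is known, and it can fail for merely irreducible pairs [5].

**Corollary D.** *Let $q=\gamma$, let $(\mu,\nu)$ be strictly irreducible, and let $\nu$ have compact support. From every bounded initial condition, the $L^2$ gradient flow of the Bass functional converges exponentially fast, in norm and in value.*

This proves the conjecture in [4, §1.4], without its assumptions on the density and the convexity of the support of $\nu$.

We will use the following observation several times.

**Lemma 1.** *Suppose that $q$ has a positive density, $A$ is independent of $Z$, $v$ is convex and $\nabla v(A+Z)\sim\nu$. Then $v$ is finite, and $b\mapsto\mathbb E\nabla v(b+Z)$ is injective on the set where it is defined. In particular, for a $q$-Bass martingale, $A$ is a Borel function of $M_0$.*

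*Proof.* A convex function that is finite almost everywhere is finite. Suppose the expectations agree at $b$ and $b+h$, with $h\neq0$. Then the nonnegative function $h\cdot(\nabla v(w+h)-\nabla v(w))$ vanishes almost everywhere. On almost every line parallel to $h$, the derivative of $v$ is therefore monotone and periodic, hence constant. Every affine minorant of $v$ has the same slope along such a line. So $h\cdot\nabla v$ is constant and $\nu$ lies in a hyperplane, a contradiction. ∎

## 2. Proof of Theorem A

The measure $\nu$ will live on an infinite convex polygon and a chain of quadrilaterals attached to its edges, at rapidly increasing scales $r_n$. Any Bass martingale will have to satisfy a recursion along this chain. The recursion forces the convergence of a series comparable to $\int|y|\sqrt{\log^+|y|}\,d\nu$.

Irreducibility comes from a perturbation that runs along the whole chain. It is an instance of a phenomenon found by Beiglböck, Hasenbichler and Pammer [5]: for $d\ge2$, the Jensen gap of a non-integrable convex function can depend on the martingale coupling.

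### 2.1 The construction

Fix
$$\kappa=1000,\qquad \eta=\tfrac1{500},\qquad \sigma=\tfrac1{4\kappa},\qquad \omega=\tfrac\kappa2+\tfrac14+\sigma\le\kappa .$$
The numbers $\beta_n=\sup_{t\ge n+1}\Phi(t)/(t\sqrt{\log t})$ decrease to $0$. Choose $1=n_1<n_2<\cdots$ with $\sum_k\beta_{n_k}<\infty$, and set
$$K_n=\kappa^n2^{-(n-n_k)}\quad(n_k\le n<n_{k+1}),\qquad r_n=e^{K_n^2/2},\qquad \varepsilon_n=\kappa^{-n}/r_n .$$
Then
$$K_n\le\eta K_{n+1},\qquad K_n\le\kappa^n,\qquad \sum_n\kappa^{-n}K_n=\infty,\qquad \sum_n\beta_n\kappa^{-n}K_n<\infty . \tag{2}$$
Also $r_n\ge\kappa^n$, $r_{n+1}\ge r_n^2$ and $K_{n+1}r_n=o(r_{n+1})$.

Identify $\mathbb R^2$ with the first two coordinates of $\mathbb R^d$, and let $\xi_3,\dots,\xi_d$ be the remaining standard basis vectors. In the plane, put
$$e_n=(1,2^{-n}),\qquad f_n=\sigma e_n-\tfrac12e_{n+1},\qquad g_n=e_n+f_n .$$
Since $e_{n+2}=\frac32e_{n+1}-\frac12e_n$, we have
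$$g_{n+1}=\tfrac14e_n+(\tfrac14+\sigma)e_{n+1}=\kappa f_n+\omega e_{n+1},\qquad |g_n|\to\tfrac12+\sigma . \tag{3}$$
Define $P_0=0$ and, for $n\ge1$,
$$P_n=P_{n-1}+r_ne_n,\qquad Q_n=P_n+r_nf_n=P_{n-1}+r_ng_n .$$
The *targets of level $n\ge1$* are $P_n$ and $Q_n$. They satisfy $r_n/2\le y_1\le|y|\le2r_n$. The targets of level $0$ are $0,\pm\xi_3,\dots,\pm\xi_d$. Define
$$\begin{aligned}
\nu_0&=\delta_0+\sum_{i=3}^d(\delta_{\xi_i}+\delta_{-\xi_i})+\kappa^2\sum_{n\ge1}\varepsilon_n\delta_{P_n},\\
\nu_n&=\varepsilon_n(4\delta_{P_n}+\delta_{Q_n})+\varepsilon_{n+1}(\delta_{P_{n+1}}+\delta_{Q_{n+1}})\qquad(n\ge1).
\end{aligned}$$
Let $m_n$ and $x_n$ be the mass and barycentre of $\nu_n$, and set
$$\mu=\sum_{n\ge0}m_n\delta_{x_n},\qquad \nu=\sum_{n\ge0}\nu_n,\qquad \pi^0=\sum_{n\ge0}\delta_{x_n}\otimes\nu_n .$$
These measures have a common finite mass $\mathfrak m$. Dividing by $\mathfrak m$ changes no conditional law, so we leave them unnormalised.

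Level $n$ has $\nu$-mass $O(\varepsilon_n)$. Hence $\nu$ has a finite first moment, and $\int\Phi(|y|)\,d\nu<\infty$ by (2). The measure $\pi^0$ is a martingale coupling.

For $n\ge1$ let $L_n(y)=2^{n+1}y_2-y_1$ and $\ell_n(y)=L_n(y-P_n)$. We claim that
$$\begin{gathered}
\ell_n(Q_n)=\sigma r_n,\qquad \ell_n(Q_{n+1})=r_{n+1}/4,\qquad \ell_n(P_n)=\ell_n(P_{n+1})=0,\\
\ell_n\le-r_n\ \text{ on levels}<n,\qquad \ell_n\le0\ \text{ on levels}>n+1 .
\end{gathered}\tag{4}$$
Indeed, $L_n(e_m)=2^{n+1-m}-1$. This gives the first line, and it gives the second line for level $0$ and for the points $P_m$. For $m>n+1$ we have $L_n(g_m)\le0$ by (3), which handles $Q_m$. For $m<n$, writing $t=2^{n-m}\ge2$, we have $L_n(f_m)=\sigma(2t-1)-(t-1)/2\le0$, so $\ell_n(Q_m)\le\ell_n(P_m)$.

The points $x_n$ are distinct. For $n\ge1$ we have $\ell_n(x_0)\le0<\ell_n(x_n)$. Moreover
$$m_n(x_n-P_n)=\kappa^{-n}f_n+\kappa^{-n-1}(e_{n+1}+g_{n+1}),$$
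so $|x_n-P_n|\le r_n/5$, while $|P_m-P_n|\ge r_m$ for $m>n$.

### 2.2 Martingale couplings of $\mu$ and $\nu$

**Lemma 2.** *The pair $(\mu,\nu)$ is irreducible.*

*Proof.* For $n\ge1$ consider the signed measure
$$w_n=\varepsilon_{n+1}(\delta_{Q_{n+1}}-\delta_{P_n})-\varepsilon_n(\delta_{Q_n}-\delta_{P_n})-\omega\varepsilon_{n+1}(\delta_{P_{n+1}}-\delta_{P_n}).$$
It has mass zero, and by (3),
$$\int y\,dw_n=\kappa^{-n-1}(g_{n+1}-\kappa f_n-\omega e_{n+1})=0 .$$
Since $\sum_n\int(1+|y|)\,d|w_n|<\infty$, the measure $w_0=-\sum_{n\ge1}w_n$ also annihilates affine functions. The terms at the points $Q_n$ telescope, which gives
$$w_0=\varepsilon_1\delta_{Q_1}+\sum_{n\ge1}O(\varepsilon_n)\,\delta_{P_n}.$$
Thus $w_n\ge-C\nu_n$ for all $n\ge0$, with a single constant $C$. For small $t>0$, the measure $\pi^0+t\sum_{n\ge0}\delta_{x_n}\otimes w_n$ is therefore a martingale coupling that charges $(x_0,Q_1)$.

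By taking a countable convex combination, choose a martingale coupling $\pi$ that charges every pair charged by any martingale coupling. Let $N_n=\{y:\pi(x_n,y)>0\}$. Then $N_n\supset\operatorname{supp}\nu_n$ and $Q_1\in N_0$.

Suppose that a finitely supported signed measure $w$ annihilates affine functions, that $w^-$ is carried by $N_i$, and that $w^+$ is carried by $N_j$. Then $\pi+t(\delta_{x_i}-\delta_{x_j})\otimes w$ is a martingale coupling for small $t>0$, so $\operatorname{supp}w\subset N_i\cap N_j$. Every planar point is an affine combination of any three non-collinear planar points. Consequently, if $N_i$ and $N_j$ share three non-collinear planar targets, they contain the same planar targets.

If $Q_n\in N_0$, then $N_0$ and $N_n$ share $P_n,P_{n+1},Q_n$, and hence $Q_{n+1}\in N_0$. By induction $N_0$ contains all planar targets, and then so does every $N_n$. Finally, taking $w=\delta_{\xi_i}+\delta_{-\xi_i}-2\delta_0$ shows that $\pm\xi_i\in N_n$. ∎

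**Lemma 3.** *Let $\pi$ be any martingale coupling of $\mu$ and $\nu$, and put $\pi_j=\pi(x_j,\cdot)/m_j$. For all large $n$:*

- *(a) $\pi_n(Q_{n+1})\ge\varepsilon_{n+1}/\mathfrak m$;*
- *(b) $\pi_j(P_{n+1})\ge\varepsilon_{n+1}/\mathfrak m$ for some $j<n$;*
- *(c) $\pi_j(\text{levels}>n)\le r_n^2/r_{n+1}$ for $j\in\{0,n\}$;*
- *(d) $\pi_n(P_n)\ge1/5$.*

*Proof.* (a) By (4) and the martingale property,
$$\varepsilon_n\ell_n(Q_n)+\varepsilon_{n+1}\ell_n(Q_{n+1})=m_n\ell_n(x_n)\le\pi(x_n,Q_n)\ell_n(Q_n)+\pi(x_n,Q_{n+1})\ell_n(Q_{n+1}).$$
So $\pi(x_n,Q_n)\le\varepsilon_n$ implies $\pi(x_n,Q_{n+1})\ge\varepsilon_{n+1}$. Since $\nu(Q_{n+1})=2\varepsilon_{n+1}$, this in turn implies $\pi(x_{n+1},Q_{n+1})\le\varepsilon_{n+1}$. The induction starts because $\nu(Q_1)=\varepsilon_1$.

(b) All targets have $y_1\ge0$, and the first coordinate of $P_{n+1}$ is at least $r_{n+1}$. Hence
$$r_{n+1}\sum_{j\ge n}\pi(x_j,P_{n+1})\le\sum_{j\ge n}\int y_1\,d\nu_j\le11\kappa^{-n}.$$
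But $r_{n+1}\nu(P_{n+1})\ge\kappa^{1-n}$. Therefore $\sum_{j<n}m_j\pi_j(P_{n+1})\ge\varepsilon_{n+1}$.

(c) For large $n$ we have $\nu(\text{levels}>n)\le C\kappa^{-n}/r_{n+1}\le1/r_{n+1}$. Also $m_0,m_n\ge\varepsilon_n\ge r_n^{-2}$.

(d) Since $\ell_n(x_n)>0$,
$$m_n\int\ell_n^-\,d\pi_n\le\int\ell_n^+\,d\nu\le\kappa^{-n-1}.$$
By (4), $x_n$ therefore sends mass at most $\varepsilon_n$ to levels below $n$. It sends at most $2\varepsilon_n$ to $Q_n$, and at most $1/r_{n+1}\le\varepsilon_n$ to levels above $n$. Its total mass is at least $5\varepsilon_n$, and the remainder goes to $P_n$. ∎

### 2.3 There is no Bass martingale

Suppose that $(A,v)$ defines a Bass martingale, and let $\pi_j$ be the law of $M_1$ given $M_0=x_j$. By Lemma 1, $A$ equals a constant $a_j$ on $\{M_0=x_j\}$. So $\pi_j$ is the law of $\nabla v(a_j+Z)$.

The conjugate $\psi=v^*$ is bounded below, and it is finite at every target. After translating $A$ and $v$ and adding a constant to $v$, we may assume that $a_0=0$ and $\psi(0)=0$. Put
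$$p_n=\frac{\psi(P_n)-\psi(P_{n-1})}{r_n},\qquad s_n=\frac{\psi(Q_n)-\psi(P_n)}{r_n},\qquad b_n=a_n\cdot f_n,$$
$$S_n=\sup\{a_j\cdot e_m:\ 0\le j\le n,\ m>j\}\in[0,\infty).$$
All estimates below hold for large $n$, with constants $C$ independent of $n$.

**Step 1: upper bounds.** If $\nabla v(a_j+Z)=y$, then $\psi(y)-\psi(y')\le(a_j+Z)\cdot(y-y')$ for every $y'$. For a unit vector $u$ and $t\ge0$ we have $\mathbb P(Z\cdot u\ge t)\le e^{-t^2/2}$. Hence, for all targets $y,y'$,
$$\psi(y)-\psi(y')\le a_j\cdot(y-y')+|y-y'|\sqrt{2\log(1/\pi_j(y))}. \tag{5}$$
Take $j=n$ and $y=P_n$, and let $y'$ be $Q_n$, $P_{n-1}$ and $0$ in turn. Lemma 3(d) gives
$$b_n\le s_n+C,\qquad p_n\le a_n\cdot e_n+C,\qquad a_n\cdot P_n\ge-Cr_n . \tag{6}$$
Next,
$$\sqrt{2\log(\mathfrak m/\varepsilon_{n+1})}=\sqrt{K_{n+1}^2+O(n)}\le K_{n+1}+C .$$
Apply (5) with $y'=P_n$, first using Lemma 3(a) and (3), and then using Lemma 3(b). This gives
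$$p_{n+1}+s_{n+1}\le\kappa b_n+\omega S_n+0.6\,K_{n+1}, \tag{7}$$
$$p_{n+1}\le S_{n-1}+|e_{n+1}|K_{n+1}+C . \tag{8}$$

**Step 2: a lower bound.** We claim that, for $j\in\{0,n\}$,
$$\psi(P_{n+1})-\psi(P_j)\ge a_j\cdot(P_{n+1}-P_j)+r_{n+1}\big(|e_{n+1}|(K_{n+1}-2\eta K_n)-C\big). \tag{9}$$
Let $t=(K_{n+1}^2-2K_n^2)^{1/2}$. Then $e^{-t^2/2}=r_n^2/r_{n+1}$ and $t\ge K_{n+1}-2\eta K_n$.

The unit ball centred at $(t-2)e_{n+1}/|e_{n+1}|$ has Gaussian measure at least $c_de^{-(t-1)^2/2}$, which exceeds $e^{-t^2/2}$. By Lemma 3(c), the ball contains a point $z$ such that $y=\nabla v(a_j+z)$ is a target of level at most $n$. Note that $|z|\le K_{n+1}$ and $z\cdot e_{n+1}\ge(t-3)|e_{n+1}|$.

There is also a point $z'$ with $|z'|\le C$ and $\nabla v(a_j+z')=P_j$. For $j=n$ this follows from Lemma 3(d). For $j=0$, take any fixed point at which $\nabla v=0$.

Adding the subgradient inequalities for $\psi$ at $y$ and at $P_j$ gives
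$$\begin{aligned}
\psi(P_{n+1})-\psi(P_j)&\ge(a_j+z)\cdot(P_{n+1}-y)+(a_j+z')\cdot(y-P_j)\\
&\ge a_j\cdot(P_{n+1}-P_j)+r_{n+1}\,z\cdot e_{n+1}-CK_{n+1}r_n .
\end{aligned}$$
Since $K_{n+1}r_n=o(r_{n+1})$, this proves (9).

**Step 3: the sizes of $S_n$ and $p_n$.** Comparing (8) with (9) for $j=n$ gives
$$a_n\cdot e_{n+1}\le S_{n-1}+3\eta K_n .$$
Write $\bar P_n=P_n/(P_n)_1=(1,t_n)$, so that $t_n\ge2^{-n}$. By (6), $a_n\cdot\bar P_n\ge-C$. For $m>n$,
$$e_m=(1+\lambda)e_{n+1}-\lambda\bar P_n,\qquad \lambda=\frac{2^{-n-1}-2^{-m}}{t_n-2^{-n-1}}\in[0,1].$$
It follows that $S_n\le2S_{n-1}+6\eta K_n+C$. By (2), $\limsup S_n/K_n\le6\eta/(1-2\eta)$, and so
$$S_n\le7\eta K_n\le7\eta^2K_{n+1}. \tag{10}$$
Now (8) gives $p_n\le2K_n$. Hence $\psi(P_n)\le Cr_nK_n=o(r_{n+1})$. Using (9) with $j=0$, we obtain
$$p_{n+1}\ge0.9\,K_{n+1}. \tag{11}$$

**Step 4: the contradiction.** Combine (6), (7), (10) and (11). Since $7\omega\eta^2\le0.028$,
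$$b_{n+1}\le\kappa b_n+(0.028+0.6-0.9)K_{n+1}+C\le\kappa b_n-\tfrac14K_{n+1}.$$
Dividing by $\kappa^{n+1}$ and summing, we find from (2) that
$$\kappa^{-n}b_n\le C-\tfrac14\sum_{i\le n}\kappa^{-i}K_i\longrightarrow-\infty .$$
On the other hand, (6), (10) and (11) give
$$b_n=\sigma\,a_n\cdot e_n-\tfrac12a_n\cdot e_{n+1}\ge\sigma(p_n-C)-\tfrac12S_n\ge-K_n\ge-\kappa^n .$$
This contradiction, together with Lemma 2, proves Theorem A. ∎

## 3. Proof of Theorem B

The Gaussian statement follows from the general one. Indeed, for $s,t\ge0$,
$$st\le3s\sqrt{\log(e+s)}+te^{t^2/9},$$
so the stated moment condition implies (1).

Assume (1) from now on. It implies $\mathbb E|Z|<\infty$. By translation we may assume, here and in Section 4, that $\mu$, $\nu$ and $q$ are centred. Then $0\in I$.

For any coupling of $Y\sim\nu$ with $Z$ and any event $E$, the Hardy–Littlewood inequality gives
$$\mathbb E\big[|Y||Z|\,1_E\big]\le\int_{1-\mathbb P(E)}^1F_\nu^{-1}F_q^{-1}\,dt .$$
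Thus $|Y||Z|$ is uniformly integrable over all couplings.

A *potential* is a lower semicontinuous convex function $\psi:\mathbb R^d\to(-\infty,\infty]$ that belongs to $L^1(\nu)$. Every potential is finite on $I$. We call it *normalised* if $\psi\ge0=\psi(0)$. For bounded $a$ define
$$J(a,\psi)=\mathbb E[\psi^*(W_a)-a(X)\cdot X]+\int\psi\,d\nu .$$
The functional $J$ is jointly convex. It is unchanged if we subtract an affine function from $\psi$ and subtract its gradient from $a$. In this way any potential can be normalised.

Put $\psi_a=v_a^*$. The sum $v_a(W_a)+\psi_a(Y_a)=W_a\cdot Y_a$ is integrable, and both summands have integrable affine minorants. Hence both summands are integrable, and $\psi_a$ is a potential. Fenchel's inequality now gives
$$V(a):=J(a,\psi_a)=\min_\psi J(a,\psi)=\max_{Y\sim\nu}\mathbb E[W_a\cdot Y-a(X)\cdot X], \tag{12}$$
where the maximum is over all couplings of $Y$ with $(X,Z)$. For $q=\gamma$, $V$ is the lifted Bass functional of [4].

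The next lemma is a quantitative form of the compactness arguments in [3, 7].

**Lemma 4.** *Let $(\mu,\nu)$ be irreducible. Then $\mu(I)=1$. For each compact $K\subset I$ and each $L<\infty$ there are $r,C>0$ with the following property. If $\psi$ is a normalised potential and $J(a,\psi)\le L$, then*
$$\sup_K\psi\le C,\qquad \int_K|a|\,d\mu\le C,\qquad \mathbb E\psi^*(b+Z)-b\cdot x\ge r|b|-C\quad(x\in K,\ b\in\mathbb R^d).$$

*Proof.* Martingale couplings are closed under countable convex combinations. So if $\nu(B)>0$, some martingale coupling maximises $\mu\{x:\pi_x(B)>0\}$, and by irreducibility the maximum is $1$. Mixing these couplings over a countable base of open sets, we obtain $\pi$ with $\operatorname{supp}\pi_x=\operatorname{supp}\nu$ for $\mu$-a.e. $x$. The barycentre $x$ of such a measure lies in $I$. Hence $\mu(I)=1$.

Enlarge $K$ so that it contains a ball around $0$. Choose finitely many small balls $B_i$, centred in $\operatorname{supp}\nu$, such that $K\subset\operatorname{conv}\{y_i\}$ for every choice of points $y_i\in B_i$.

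Let $\ell$ be an affine function supporting $\psi$ at $x\in I$, and put $\phi=\psi-\ell\ge0$. Then $\sup_K\phi\le\max_i\inf_{B_i}\phi$, so
$$\min_i\pi_x(B_i)\,\sup_K\phi\le\int\phi\,d\pi_x=\int\psi\,d\pi_x-\psi(x).$$
Since $-\ell\le\phi$ and $\ell(0)\le0$, we have $|\nabla\ell|\le C\sup_K\phi$. Therefore $\sup_K\psi\le C\sup_K\phi$. Integrating in $x$ gives
$$\sup_K\psi\le C_K\int\psi\,d(\nu-\mu). \tag{13}$$

By Jensen's inequality, for $r\ge0$,
$$\mathbb E\psi^*(b+Z)-b\cdot x\ge\psi^*(b)-b\cdot x\ge r|b|-\sup_{|y-x|\le r}\psi(y). \tag{14}$$
Taking $r=0$ shows that
$$F(x):=\mathbb E\psi^*(a(x)+Z)-a(x)\cdot x+\psi(x)\ge0 .$$
We have $J(a,\psi)=\int F\,d\mu+\int\psi\,d(\nu-\mu)$. Both terms are nonnegative, so both are at most $L$.

Apply (13) to a closed $r$-neighbourhood of $K$ contained in $I$. This gives the first assertion and, by (14), the third. The second follows from $F\ge r|a|-C$ on $K$. ∎

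*Proof of Theorem B.* The couplings of $(X,Z)$ with $Y\sim\nu$ form a weakly compact convex set. For bounded continuous $a$, the quantity
$$\mathbb E[Z\cdot Y+a(X)\cdot(Y-X)]$$
is affine in $a$ and in the coupling. By uniform integrability it is also continuous in the coupling. The minimax theorem and (12) give
$$\inf_{a\in C_b}V(a)=P:=\max\{\mathbb E[Z\cdot Y]:\ Y\sim\nu,\ \mathbb E[Y\mid X]=X\}.$$
Fix a maximiser $Y$. For every pair $(a,\psi)$,
$$J(a,\psi)-P=\mathbb E[\psi^*(W_a)+\psi(Y)-W_a\cdot Y], \tag{15}$$
and the integrand is nonnegative.

Choose pairs $(a_n,\psi_n)$, with $\psi_n$ normalised, such that $J(a_n,\psi_n)\to P$. By Lemma 4 we may assume that $\psi_n\to\psi$ locally uniformly on $I$. By the same lemma, $(a_n)$ is bounded in $L^1(\mu')$ for some finite measure $\mu'$ equivalent to $\mu$.

Komlós's theorem [8] states that a sequence bounded in $L^1$ has a subsequence whose Cesàro means converge almost everywhere. Since $J$ is convex and $J\ge P$, we may replace the pairs $(a_n,\psi_n)$ by these means. We may therefore also assume that $a_n\to a$ $\mu$-almost everywhere. Along a further subsequence, the integrands in (15) tend to $0$ almost surely.

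Put $W=a(X)+Z$ and $v(w)=\sup_{y\in I}(w\cdot y-\psi(y))$. For $0<s<1$ we have $sY\in I$ and $\psi_n(sY)\le\psi_n(Y)$. So almost surely, for all $y\in I$,
$$W_{a_n}\cdot y-\psi_n(y)\le\psi_n^*(W_{a_n})\le W_{a_n}\cdot Y-\psi_n(sY)+o(1).$$
Letting $n\to\infty$ and taking the supremum over $y$ gives $v(W)\le W\cdot Y-\psi(sY)$. Hence, for all $w$,
$$v(w)\ge s\,w\cdot Y-\psi(sY)\ge v(W)+(sw-W)\cdot Y .$$
Letting $s\uparrow1$ shows that $Y\in\partial v(W)$.

The law of $W$ is absolutely continuous, so $Y=\nabla v(W)$ almost surely. Finally, with $A=a(X)$, independence of $X$ and $Z$ gives $\mathbb E[Y\mid A]=\mathbb E[Y\mid X]=X$. ∎

## 4. Strong convexity and exponential convergence

We now work under the assumptions of Theorem C. Write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\mu)$. Write $\|\cdot\|_s$ for the $L^s$ norm of a random variable, and $B_R$ for the centred ball of radius $R$. Put
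$$\mathcal A_R=\{a:\ \mathbb Ea(X)=0,\ \|a\|_{L^\infty(\mu)}\le R\},\qquad u_a(b)=\mathbb E\,v_a(b+Z).$$

For $1\le s<s'<\infty$ there is a constant $C=C(R,s,s')$ such that every Borel function $f$ satisfies
$$\|f(b+Z)\|_s\le C\,\|f(W_a)\|_{s'}\qquad(|b|\le R,\ a\in\mathcal A_R). \tag{16}$$
To see this, write
$$\mathbb E|f(b+Z)|^s=\mathbb E\Big[|f(b'+Z)|^s\,\frac{\rho(Z+b'-b)}{\rho(Z)}\Big].$$
Apply Hölder's inequality and the regularity of $q$, and then average over $b'=a(X)$.

**Lemma 5.** *For each $R$ there are $M,T,c>0$ such that the following hold for all $a\in\mathcal A_R$.*

- *(i) The function $u_a$ is finite, $C^1$ and strictly convex, with $\nabla u_a(b)=\mathbb E\nabla v_a(b+Z)$. On $B_{R+1}$, its gradient is bounded by $M$ and is $M$-Lipschitz.*
- *(ii) The matrix-valued measure $D^2v_a$ satisfies $D^2v_a(B_T)\ge c\,\mathrm{Id}$.*

*Proof.* (i) Apply (16) with $f=\nabla v_a$ and $1<s<s'=p$. Together with Hölder's inequality, this bounds
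$$\int|\nabla v_a(w)|\big(\rho(w-b)+|\nabla\rho(w-b)|\big)\,dw$$
uniformly for $a\in\mathcal A_R$ and for $b$ in any bounded set. Hence $b\mapsto\int\nabla v_a(w)\rho(w-b)\,dw$ is bounded and Lipschitz on bounded sets, uniformly in $a$.

The function $u_a$ is finite at some point, because $v_a(W_a)$ is integrable. Integrating along segments shows that it is finite everywhere and has the stated gradient. Strict convexity follows from Lemma 1.

(ii) Suppose not. Then there are $a_n\in\mathcal A_R$ and unit vectors $h_n\to h$ such that the functions $v_n=v_{a_n}$ satisfy $(\partial^2_{h_nh_n}v_n)(B_n)\to0$.

By (16), $\nabla v_n$ is bounded in $L^1_{\rm loc}$. After subtracting constants and passing to a subsequence, the convex functions $v_n$ converge locally uniformly to a finite convex function $v$, and $\nabla v_n\to\nabla v$ almost everywhere. We have $\partial^2_{hh}v=0$. As in Lemma 1, $h\cdot\nabla v$ equals a constant $c_0$.

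Put $f_n=\min(1,|h\cdot\nabla v_n-c_0|)$. Using (16) with $a=0$,
$$\int\min(1,|h\cdot y-c_0|)\,d\nu=\mathbb Ef_n(W_{a_n})\le C\|f_n(Z)\|_2\to0 .$$
So $\nu$ lies in a hyperplane, a contradiction. ∎

Define $G_a(x)=\nabla u_a(a(x))-x$. Then $G_a(X)=\mathbb E[Y_a\mid X]-X$, so $G_a=0$ says that $(X,Y_a)$ is a $q$-Bass martingale.

The key estimate is the following. It uses only the averaged convexity in Lemma 5(ii), and so it needs no regularity of the transport maps.

**Proposition 6 (strong convexity).** *For each $R$ there is $m>0$ such that, for all $a,a'\in\mathcal A_R$,*
$$V(a')\ge V(a)+\langle G_a,a'-a\rangle+m\|a'-a\|^2 .$$

*Proof.* Put $h=a'-a$ and
$$F(x,w)=v_{a'}(w+h(x))+\psi_{a'}(\nabla v_a(w))-(w+h(x))\cdot\nabla v_a(w)\ge0 .$$
Since $Y_a\sim\nu$,
$$\begin{aligned}
V(a')&=\mathbb E[v_{a'}(W_{a'})+\psi_{a'}(Y_a)-a'(X)\cdot X],\\
V(a)+\langle G_a,h\rangle&=\mathbb E[W_{a'}\cdot Y_a-a'(X)\cdot X].
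\end{aligned}$$
Subtracting gives
$$V(a')-V(a)-\langle G_a,h\rangle=\iint F(x,w)\,\rho(w-a(x))\,\mu(dx)\,dw .$$
Let $B=B_{T+2R}$ and $c_1=\inf_{B_{T+3R}}\rho>0$. Since $F\ge0$, the right-hand side is at least $c_1\int_B\int F(x,w)\,\mu(dx)\,dw$.

Because $\int h\,d\mu=0$, Fenchel's inequality gives
$$\int F(x,w)\,\mu(dx)\ge\int v_{a'}(w+h(x))\,\mu(dx)-v_{a'}(w).$$
Let $g(t)=\int_Bv_{a'}(w+t)\,dw$. Its distributional Hessian is the function $t\mapsto D^2v_{a'}(B+t)$. By Lemma 5(ii), this is at least $c\,\mathrm{Id}$ for $|t|\le2R$. Jensen's inequality for $g(t)-c|t|^2/2$ now yields
$$V(a')-V(a)-\langle G_a,h\rangle\ge c_1\big(\mathbb Eg(h(X))-g(0)\big)\ge\tfrac12c_1c\,\|h\|^2 .\qquad∎$$

Two immediate consequences, for $a,a'\in\mathcal A_R$, are
$$\langle G_a-G_{a'},a-a'\rangle\ge2m\|a-a'\|^2,\qquad V(a)-\inf_{\mathcal A_R}V\le\frac{\|G_a\|^2}{4m}. \tag{17}$$

### Proof of Theorem C

**Step 1: the iterates are bounded.** Let $a$ be bounded and centred, with $V(a)\le L:=V(a_0)$. For this step, translate $a$ so that $\psi_a$ can be taken normalised. This does not affect $a^+$.

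Apply Lemma 4 with $K=\operatorname{supp}\mu$. For $x\in K$, the strictly convex function $b\mapsto u_a(b)-b\cdot x$ is at least $r|b|-C$. It therefore has a unique minimiser, which is $\tilde a(x)$.

The same lemma gives $\mathbb E|a(X)|\le C$. Put $\bar a=\mathbb Ea(X)$. Since $\psi_a\ge0$,
$$u_a(\bar a)\le\mathbb Eu_a(a(X))\le L+\mathbb E[a(X)\cdot X]\le C .$$
Hence $r|\tilde a(x)|-C\le u_a(\bar a)-\bar a\cdot x\le C$. So $a^+\in\mathcal A_R$, where $R$ depends only on $L$ and the data. Enlarge $R$ so that also $a_0\in\mathcal A_R$.

**Step 2: descent.** By Lemma 5(i), there is $t>0$ such that $Mt\le1$, $2mt<1$, and $t|G_a|\le1$ for all $a\in\mathcal A_R$. The map $\tilde a$ minimises $J(\cdot,\psi_a)$. Therefore, for $a\in\mathcal A_R$ with $V(a)\le L$,
$$V(a^+)=V(\tilde a)\le J(\tilde a,\psi_a)\le J(a-tG_a,\psi_a)\le V(a)-\tfrac t2\|G_a\|^2. \tag{18}$$
By induction, all iterates are defined and lie in $\mathcal A_R$.

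**Step 3: convergence in $L^2(\mu)$.** Let $V_*=\inf_{\mathcal A_R}V$, which is finite by (15). By (17) and (18),
$$V(a_{k+1})-V_*\le(1-2mt)(V(a_k)-V_*).$$
By (18), $\|G_{a_k}\|$ then decays exponentially. By the first inequality in (17), $a_k$ converges exponentially fast in $L^2(\mu)$ to some $\hat a\in\mathcal A_R$.

Lemma 5(i) gives
$$V_*\le V(\hat a)\le J(\hat a,\psi_{a_k})\le V(a_k)+C\|a_k-\hat a\|. \tag{19}$$
Thus $V(\hat a)=V_*$. Applying (18) to $\hat a$ shows that $G_{\hat a}=0$. With $\hat Y=Y_{\hat a}$, the pair $(X,\hat Y)$ is therefore a $q$-Bass martingale, and $V_*=\mathbb E[Z\cdot\hat Y]$.

**Step 4: convergence of the terminal values.** Write $v_k,u_k,\psi_k$ for the functions attached to $a_k$. Let $a$ be either $a_k$ or $\hat a$, and put
$$\Delta=v_k(W_a)+\psi_k(\hat Y)-W_a\cdot\hat Y\ge0 .$$
Then $\mathbb E\Delta=J(a,\psi_k)-V_*$. In both cases this decays exponentially, by Step 3 and (19).

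For every $h\in\mathbb R^d$,
$$v_k(W_a+h)\ge v_k(W_a)+h\cdot\hat Y-\Delta,\qquad v_k(W_a-h)\ge v_k(W_a)-h\cdot\nabla v_k(W_a).$$
Adding these inequalities, and repeating with $-h$, gives
$$|h\cdot(\hat Y-\nabla v_k(W_a))|\le v_k(W_a+h)+v_k(W_a-h)-2v_k(W_a)+\Delta .$$
For $|h|\le1$, Lemma 5(i) shows that the right-hand side has expectation at most $M|h|^2+\mathbb E\Delta$. Taking $h$ along the coordinate axes and optimising its length, we get
$$\mathbb E|\hat Y-\nabla v_k(W_a)|\le C\sqrt{\mathbb E\Delta}. \tag{20}$$
With $a=a_k$, this is the required bound on $\mathbb E|Y_{a_k}-\hat Y|$.

**Step 5: uniform convergence.** Let $f_k=\nabla v_k-\nabla v_{\hat a}$. With $a=\hat a$, (20) shows that $\|f_k(W_{\hat a})\|_1$ decays exponentially. By (16), $\|f_k(W_{\hat a})\|_s$ is bounded for each $s<p$. By interpolation, it decays exponentially for each $s<p$. Applying (16) once more shows that
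$$\delta_k:=\sup_{B_{R+1}}|\nabla u_k-\nabla u_{\hat a}|$$
decays exponentially.

By Lemma 5(ii), there is $c'>0$ such that on $B_{R+1}$, in the sense of distributions,
$$D^2u_{\hat a}(b)=\int\rho(w-b)\,D^2v_{\hat a}(dw)\ge c'\,\mathrm{Id}.$$
Hence, for $\mu$-a.e. $x$ and all $b$ with $|b-\hat a(x)|=\tau\le1$,
$$(\nabla u_k(b)-x)\cdot(b-\hat a(x))\ge c'\tau^2-\delta_k\tau .$$
For large $k$, the minimiser of $u_k(b)-b\cdot x$ therefore lies within $\delta_k/c'$ of $\hat a(x)$. After centring, we obtain $\|a_{k+1}-\hat a\|_{L^\infty(\mu)}\le2\delta_k/c'$.

**Step 6: uniqueness.** Let $(A,v)$ define any $q$-Bass martingale from $\mu$ to $\nu$. By Lemma 1, $v$ is finite and $A=a(M_0)$ for a Borel map $a$.

We have $v(b+Z)\le v(b)+Z\cdot\nabla v(b+Z)$ and $\mathbb E|Z||M_1|<\infty$. So $u(b)=\mathbb Ev(b+Z)$ is finite for almost every value $b$ of $A$. Fix one such value $b_0$. For $\mu$-a.e. $x$, the vector $x=\mathbb E\nabla v(a(x)+Z)$ is a subgradient of $u$ at $a(x)$. Thus
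$$u(a(x))-a(x)\cdot x\le u(b_0)-b_0\cdot x\le C .$$
The convex function $v^*$ is finite $\nu$-almost everywhere, so it is bounded on a neighbourhood of $\operatorname{supp}\mu$. Inequality (14), with $\psi=v^*$, now shows that $a$ is bounded. After centring we have $G_a=0$, and (17), for a large enough radius, gives $a=\hat a$. ∎

### Proof of Corollary D

Under the stated assumptions, [4, §1.4 and §2] shows that $V$ extends to a convex, Fréchet differentiable functional on $L^2(\mu)$ with gradient $G$. It also shows that the flow $\dot a_t=-G_{a_t}$ exists, preserves the mean, and stays bounded in $L^\infty(\mu)$ when $a_0$ is bounded.

After centring, the flow and $\hat a$ therefore lie in one set $\mathcal A_R$. By (17), for almost every $t$,
$$\frac d{dt}\|a_t-\hat a\|^2=-2\langle G_{a_t},a_t-\hat a\rangle\le-4m\|a_t-\hat a\|^2,$$
$$\frac d{dt}\big(V(a_t)-V(\hat a)\big)=-\|G_{a_t}\|^2\le-4m\big(V(a_t)-V(\hat a)\big).$$
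Grönwall's inequality gives both assertions. ∎
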